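\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sgnrk}{sgnrk}

\title[Elements of trace one in biquadratic fields]{Elements of trace one and universal quadratic forms over biquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Kala--Man that bounds ranks of universal lattices and numbers of indecomposables from below by a power of the discriminant, for real biquadratic fields of unit signature rank at least 3. It needs no classification of units, continued fractions, root systems, or Pythagoras numbers, and it raises the exponents $1/12$ and $1/42$ to $1/8$ and $1/24$. A separate refinement gives $1/6$ and $1/12$.
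\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, four variables suffice for a positive definite quadratic form to represent every positive integer. Over the ring of integers $\co_K$ of a totally real field $K$, the corresponding objects are the \emph{universal} lattices: the totally positive quadratic lattices whose non-zero values make up the set $\co_K^+$ of totally positive integers. They always exist, by the work of Hsia--Kitaoka--Kneser \cite{HKK}, but Blomer--Kala \cite{BK} found that the number of variables needed is unbounded already for quadratic fields. One reason is the presence of many \emph{indecomposables}, i.e., elements of $\co_K^+$ that are not sums of two elements of $\co_K^+$.

Many of the later lower bounds rest on a method of Yatsyna \cite{Ya} and Kala--Tinkov\'a \cite{KT}, which turns integers of small trace against an element of the codifferent into short vectors of a $\Z$-lattice. It was applied to almost all quadratic fields by Kala--Yatsyna--\.Zmija \cite{KYZ}, to almost all multiquadratic fields by Man \cite{Man}, and recently to cubic fields by Oller \cite{Ol} and to cyclic fields of prime conductor by Yatsyna \cite{Ya2}.

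\medskip

Let $\Delta_K$ be the discriminant of $K$. Write $R(K)$ for the least rank of a universal lattice, $R_{\cls}(K)$ for the least rank of a classical one, and $\iota(K)$ for the number of orbits of indecomposables under the totally positive units. The main theorem of Kala--Man \cite[Theorem 1.1]{KM} concerns real biquadratic fields with unit signature rank $\sgnrk(K)\ge3$ (see Section \ref{sec:trace} for definitions). It states that
\begin{equation}\label{eq:km}
R_{\cls}(K),\ \iota(K)\gg\Delta_K^{1/12},\qquad R(K)\gg\Delta_K^{1/42},
\end{equation}
with computable absolute constants. Our aim is a simpler proof, which in fact yields more.

\begin{thm}\label{thm:main}
Every real biquadratic field $K$ with $\sgnrk(K)\ge3$ satisfies
\[
R_{\cls}(K)>\tfrac18\Delta_K^{1/8},\qquad \iota(K)>\tfrac1{16}\Delta_K^{1/8},\qquad R(K)>\tfrac14\Delta_K^{1/24}.
\]
\end{thm}

The proof is completed in Subsection \ref{subsec:proof}. The only theorems it quotes are Dirichlet's unit theorem and the conductor--discriminant formula.

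We keep the basic idea of Kala--Man: take many integers of signature $(+,-)$ in a quadratic subfield, and make them totally positive using a unit of $K$. They pair these integers with an element of the codifferent of the subfield, so the trace from $K$ equals $2$. This leads them to count vectors of norms $2$ and $4$, using the classification of root systems and a theorem of Regev--Stephens-Davidowitz \cite{RSD}. To pass to $\iota(K)$, they need the bound of Kala--Yatsyna \cite{KY} on Pythagoras numbers.

Our main observation (Lemma \ref{lem:delta}) is that, for one of the two quadratic subfields with largest discriminants, \emph{the trace can be made equal to $1$}. The integers are then automatically indecomposable, and vectors representing them in a classical lattice are orthogonal, so linear algebra finishes the proof. Two further steps become shorter. The unit comes from Galois symmetry instead of Kubota's classification of unit groups \cite{Ku}, and the integers are written down without continued fractions. Lemma \ref{lem:delta} is related in spirit to Man's result \cite[Theorem 1.5]{Man}, proved by Diophantine approximation, that the indecomposables of at least two quadratic subfields stay indecomposable in $K$.

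\medskip

With one more family of integers, and with root systems in the case of $R(K)$, the exponents improve again. This is done in Section \ref{sec:sharper}, which is not needed for \eqref{eq:km}.

\begin{thm}\label{thm:sharper}
For real biquadratic fields $K$ with $\sgnrk(K)\ge3$, we have $R_{\cls}(K),\iota(K)\gg\Delta_K^{1/6}$ and $R(K)\gg\Delta_K^{1/12}$, with explicit absolute constants.
\end{thm}

Smaller signature ranks should behave differently, as \cite[Theorem 1.2]{KM} describes a conjecturally infinite family in which $\iota(K)$ has the order of $\log\Delta_K$. We do not revisit that separate construction.

\section{Elements of trace one in totally real number fields}\label{sec:trace}

Let $K$ be totally real of degree $n$, and write $\Tr=\Tr_{K/\Q}$. The \emph{signature} of $\alpha\in K^\times$ is the vector $\sgn(\alpha)\in\F_2^n$, indexed by the real embeddings $\tau$ of $K$, whose entry at $\tau$ is $1$ exactly when $\tau(\alpha)<0$. The \emph{unit signature rank} $\sgnrk(K)$ is the dimension of $\sgn(\co_K^\times)$. The \emph{codifferent} is the $\co_K$-module $\co_K^\vee=\{\delta\in K\mid\Tr(\delta\co_K)\subseteq\Z\}$. A superscript $+$ restricts a set to its totally positive elements.

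By a \emph{lattice of rank $r$} we mean a finitely generated $\co_K$-module $\Lambda\subseteq K^r$ spanning $K^r$, together with a quadratic form $Q$ on $K^r$ such that $Q(v)\in\co_K^+$ for all non-zero $v\in\Lambda$. It is \emph{classical} if $Q(v+w)-Q(v)-Q(w)\in2\co_K$ for all $v,w\in\Lambda$. It \emph{represents} the elements of $Q(\Lambda)$.

Throughout this section, suppose that we are given
\begin{equation}\label{eq:one}
\delta\in\co_K^{\vee,+}\quad\text{and distinct}\quad\alpha_1,\dots,\alpha_N\in\co_K^+\quad\text{with}\quad\Tr(\delta\alpha_j)=1\text{ for all }j.
\end{equation}
The next proposition is a form of the method of \cite{Ya} and \cite[Section 7]{KT}. Its second bound uses the polynomial argument for spherical codes of Delsarte--Goethals--Seidel \cite{DGS} (cf.\ \cite{RSD}). We give the whole proof.

\begin{prp}\label{prp:rank}
Let $(\Lambda,Q)$ be a lattice of rank $r$ that represents $\alpha_1,\dots,\alpha_N$. If it is classical, then $N\le nr$. In any case, $N\le\binom{nr+2}{3}$.
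\end{prp}

\begin{proof}
On the $\Q$-vector space $K^r\simeq\Q^{nr}$, consider the quadratic and bilinear forms
\[
q(x)=\Tr(\delta Q(x)),\qquad b(x,y)=q(x+y)-q(x)-q(y).
\]
The value of $q$ at a non-zero vector of $\Lambda$ is a positive integer. Choose $v_j\in\Lambda$ with $Q(v_j)=\alpha_j$, so that $q(v_j)=1$ and $b(v_j,v_j)=2$. For $j\ne k$ we have $v_j\ne\pm v_k$, so both numbers $q(v_j\pm v_k)=2\pm b(v_j,v_k)$ are positive integers. Hence
\[
b(v_j,v_k)\in\{-1,0,1\}\qquad(j\ne k).
\]
If the lattice is classical, then $b$ takes even values on $\Lambda$. The $v_j$ are then pairwise orthogonal, hence linearly independent over $\Q$, and $N\le nr$.

In general, the cubic forms $f_j(x)=b(v_j,x)^3-b(v_j,x)q(x)$ satisfy $f_j(v_j)=6$ and $f_j(v_k)=0$ for $k\ne j$. Thus they are linearly independent in the space of cubic forms in $nr$ variables, which has dimension $\binom{nr+2}{3}$.
\end{proof}

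To count indecomposables, we use them as coefficients of a diagonal form, as in \cite[Proposition 7.1]{KT}. Our form need not be universal, which is why no Pythagoras number appears.

\begin{cor}\label{cor:iota}
We have $N\le n\,2^{n-\sgnrk(K)}\iota(K)$.
\end{cor}

\begin{proof}
If $\beta,\gamma\in\co_K^+$, then $\Tr(\delta(\beta+\gamma))\ge2$. So each $\alpha_j$ is indecomposable. By Dirichlet's unit theorem, the squares of units have index $2^n$ in $\co_K^\times$, and hence index $2^{n-\sgnrk(K)}$ in $\co_K^{\times,+}$. The $\alpha_j$ therefore fall into $r\le2^{n-\sgnrk(K)}\iota(K)$ classes modulo squares of units. If $\gamma_1,\dots,\gamma_r$ are representatives of these classes, then the classical form $\gamma_1x_1^2+\dots+\gamma_rx_r^2$ on $\co_K^r$ represents every $\alpha_j$. Proposition \ref{prp:rank} gives $N\le nr$.
\end{proof}

\section{Unit signatures and the codifferent of a biquadratic field}

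From now on, $K\subseteq\R$ is a real biquadratic field, and $d_1<d_2<d_3$ are the discriminants of its quadratic subfields. The conductor--discriminant formula \cite[Theorem 3.11]{Wa} reads
\begin{equation}\label{eq:disc}
\Delta_K=d_1d_2d_3.
\end{equation}
As $d_1d_2\equiv0,1\pmod4$, the product $d_1d_2$ is the discriminant of an order in $\Q(\sqrt{d_1d_2})=\Q(\sqrt{d_3})$. So $d_3$ divides $d_1d_2$, and
\begin{equation}\label{eq:d2}
\Delta_K\le(d_1d_2)^2<d_2^4.
\end{equation}

\subsection{Signatures of units}
We first reprove a lemma of Kala--Man \cite[Subsection 3.1]{KM}.

\begin{lem}\label{lem:unit}
If $\sgnrk(K)\ge3$, then each $\sqrt{d_i}$ has the signature of a unit.
\end{lem}

\begin{proof}
We may assume that $U=\sgn(\co_K^\times)$ is not all of $\F_2^4$. Then $U$ is a hyperplane, given by $\sum_{\tau\in I}x_\tau=0$ for a unique non-empty set $I$ of embeddings. The group $\Gal(K/\Q)$ permutes the coordinates transitively and preserves $U$, hence also $I$. So $I$ consists of all four embeddings. Since $\sqrt{d_i}$ is negative under exactly two of them, its signature lies in $U$.
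\end{proof}

\subsection{An element of the codifferent}
For $1\le i\le3$, put
\[
\omega_i=\frac{d_i+\sqrt{d_i}}2\in\co_K,\qquad\delta_i=\frac1{2\sqrt{d_i}}.
\]
The basis $1,\frac12\sqrt{d_1},\frac12\sqrt{d_2},\frac12\sqrt{d_3}$ of $K$ is orthogonal for the form $\Tr(xy)$, with squared lengths $4,d_1,d_2,d_3$. In particular,
\begin{equation}\label{eq:dual}
\Tr(\delta_i)=0,\qquad\Tr(\delta_i\omega_i)=1,\qquad\Tr(\delta_i\omega_j)=0\quad(j\ne i).
\end{equation}

\begin{lem}\label{lem:delta}
There are $i\in\{2,3\}$ and $\delta\in\co_K^\vee$ such that
\[
\sgn(\delta)=\sgn(\sqrt{d_i}),\qquad\Tr(\delta)=0,\qquad\Tr(\delta\omega_i)=1.
\]
\end{lem}

\begin{proof}
The basis $1,\omega_1,\omega_2,\omega_3$ arises from the orthogonal basis above by a unitriangular substitution. Its $\Z$-span $M$ thus has discriminant $4d_1d_2d_3$, which is $4\Delta_K$ by \eqref{eq:disc}. So $M$ has index $2$ in $\co_K$, and
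\begin{equation}\label{eq:theta}
\co_K=M+\Z\theta,\qquad\theta=\tfrac12(e_0+e_1\omega_1+e_2\omega_2+e_3\omega_3)
\end{equation}
for some $e_0,\dots,e_3\in\{0,1\}$. Take
\[
(i,\delta)=\begin{cases}(3,\ \delta_3)&\text{if }e_3=0,\\ (2,\ \delta_2+e_2\delta_3)&\text{if }e_3=1.\end{cases}
\]
By \eqref{eq:dual}, we have $\Tr(\delta)=0$, $\Tr(\delta\omega_i)=1$, and $\Tr(\delta M)\subseteq\Z$. Moreover, $\Tr(\delta\theta)$ equals $0$ in the first case and $e_2$ in the second, so $\delta\in\co_K^\vee$. Finally, $d_2<d_3$ gives $|\tau(\delta_2)|>|\tau(\delta_3)|$ for every embedding $\tau$. Hence in both cases $\sgn(\delta)=\sgn(\delta_i)=\sgn(\sqrt{d_i})$.
\end{proof}

The description \eqref{eq:theta} can also be read off from the integral bases of Williams \cite{Wi}.

\subsection{Proof of \texorpdfstring{Theorem \ref{thm:main}}{Theorem 1.1}}\label{subsec:proof}
It remains to write down the integers $\alpha_j$.

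\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Take $i$ and $\delta$ from Lemma \ref{lem:delta}, and a unit $\eta$ with $\sgn(\eta)=\sgn(\sqrt{d_i})$ from Lemma \ref{lem:unit}. Then $\eta^{-1}\delta\in\co_K^{\vee,+}$. If $m\in\Z$ satisfies $|2m+d_i|<\sqrt{d_i}$, then $\omega_i+m=\frac12(2m+d_i+\sqrt{d_i})$ has the signature of $\sqrt{d_i}$. Therefore
\[
\eta(\omega_i+m)\in\co_K^+,\qquad\Tr\big(\eta^{-1}\delta\cdot\eta(\omega_i+m)\big)=\Tr(\delta\omega_i)+m\Tr(\delta)=1.
\]
These $m$ are the integers in an open interval of length $\sqrt{d_i}$. So we are in the situation \eqref{eq:one} with
\begin{equation}\label{eq:count}
N\ge\sqrt{d_i}-1>\tfrac12\sqrt{d_2}>\tfrac12\Delta_K^{1/8},
\end{equation}
where we used $d_i\ge d_2>4$ and \eqref{eq:d2}. On the other hand, Proposition \ref{prp:rank} and Corollary \ref{cor:iota} with $n=4$ give
\begin{equation}\label{eq:upper}
N\le4R_{\cls}(K),\qquad N\le8\iota(K),\qquad N\le\binom{4R(K)+2}{3}\le20R(K)^3.
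\end{equation}
Comparing \eqref{eq:count} with \eqref{eq:upper} proves the theorem.
\end{proof}

\section{Sharper exponents}\label{sec:sharper}

\subsection{Proof of \texorpdfstring{Theorem \ref{thm:sharper}}{Theorem 1.2}}
The count above is wasteful when $i=2$ and $d_2$ is much smaller than $d_3$. In that case we translate $\theta$ instead of $\omega_2$. For the bound on $R(K)$ we also quote a consequence of the classification of root systems (see \cite[Subsection 3.1]{Man}): a positive definite symmetric bilinear form $b\colon\Z^k\times\Z^k\to\Z$ has at most $\max\{480,2k(k-1)\}$ vectors $v$ with $b(v,v)=2$.

\begin{proof}[Proof of Theorem $\ref{thm:sharper}$]
Let $N$ be the largest number for which \eqref{eq:one} can be satisfied in $K$. It is finite by Corollary \ref{cor:iota}, and $N\ge2$ by \eqref{eq:count}. We claim that
\begin{equation}\label{eq:d3}
\sqrt{d_3}\le3(N+1).
\end{equation}
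If $e_3=0$ in \eqref{eq:theta}, this follows from \eqref{eq:count} with $i=3$. So let $e_3=1$. By \eqref{eq:dual} and \eqref{eq:theta}, we have $2\delta_3\in\co_K^\vee$, and $\Tr(2\delta_3\alpha)=1$ for all $\alpha\in\theta+\Z$.

Put $x=e_1\sqrt{d_1}$, $y=e_2\sqrt{d_2}$, $z=\sqrt{d_3}$. Then $4\alpha=4t+x+y+z$, where $t$ runs through a coset of $\Z$ in $\Q$. As $\sqrt{d_1d_2d_3}$ is rational, each embedding changes the signs of an even number of the $\sqrt{d_j}$. The conjugates of $4\alpha$ are thus
\[
4t+z\pm(x+y)\qquad\text{and}\qquad4t-z\pm(x-y).
\]
Hence $\alpha$ has the signature of $\sqrt{d_3}$ exactly when $x+y-z<4t<z-|x-y|$. This describes an open interval for $t$ of length $\frac12(z-\max\{x,y\})\ge\frac12(\sqrt{d_3}-\sqrt{d_2})$. We multiply these $\alpha$ by a unit with the signature of $\sqrt{d_3}$, and $2\delta_3$ by its inverse, to obtain $\sqrt{d_3}-\sqrt{d_2}\le2(N+1)$. Adding the inequality $\sqrt{d_2}\le N+1$ from \eqref{eq:count} proves \eqref{eq:d3}.

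By \eqref{eq:disc} and \eqref{eq:d3}, we have $\Delta_K^{1/6}<\sqrt{d_3}<5N$. So \eqref{eq:upper} yields
\[
R_{\cls}(K)>\tfrac1{20}\Delta_K^{1/6},\qquad\iota(K)>\tfrac1{40}\Delta_K^{1/6}.
\]
Finally, a universal lattice of rank $r$ is a free $\Z$-module of rank $4r$, and the proof of Proposition \ref{prp:rank} exhibits $2N$ vectors $\pm v_j$ in it with $b(v_j,v_j)=2$. The bound quoted above gives $N\le\max\{240,4r(4r-1)\}\le240r^2$, whence $R(K)>\frac1{35}\Delta_K^{1/12}$.
\end{proof}

\subsection{An application to ternary forms}
Kr\'asensk\'y--Tinkov\'a--Zemkov\'a \cite{KTZ} proved that no real biquadratic field has a classical universal form in three variables. For $\sgnrk(K)\ge3$, Kala--Man \cite[Subsection 3.6]{KM} reduce this to the fields whose three squarefree radicands are below $133^2$. Our estimates shorten this finite list: such a form forces $N\le12$ by Proposition \ref{prp:rank}, and so $d_2<13^2$ and $d_3<39^2$ by \eqref{eq:count} and \eqref{eq:d3}.

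\end{document}
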